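# Mean curvature flow in a null hypersurface finds a MOTS: a short proof, without the gauge condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roesch and Scheuer proved that mean curvature flow in a null hypersurface of a four-dimensional spacetime converges to a marginally outer trapped surface (MOTS), if it starts from an outer untrapped cross-section outside a weakly outer trapped one. They assume a curvature inequality called the gauge condition. We give a short proof that contains no curvature computation and does not need this condition. The flow is monotone, so a blow-up limit would be a bounded nonconstant supersolution of an elliptic equation on the plane. A logarithmic cutoff shows that no such function exists.

## 1. Introduction

### Setting

All objects are smooth. Let $(M,\langle\cdot,\cdot\rangle)$ be a time-oriented Lorentzian 4-manifold with Levi-Civita connection $D$. Let $\mathcal N\cong I\times\Sigma$ be a null hypersurface of $M$, where $I$ is an open interval with coordinate $s$, $\Sigma$ is a closed surface, and $\underline L=\partial_s$ is a past-directed null generator. Thus $\underline L$ is orthogonal to all of $T\mathcal N$.

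A *cross-section* is the graph $\Sigma_u=\{(u(x),x)\}$ of a function $u:\Sigma\to I$. It is spacelike and has a unique null normal $L_u$ with $\langle L_u,\underline L\rangle=2$. With $\vec H$ its mean curvature vector, put
$$Q[u]=\tfrac12\langle\vec H,L_u\rangle .$$
The cross-section is *outer untrapped* if $Q[u]<0$, *weakly outer trapped* if $Q[u]\ge0$, and a *MOTS* if $Q[u]=0$.

Mean curvature flow in $\mathcal N$ is the evolution $\dot X=\frac12\langle\vec H,L_u\rangle\underline L$. Points move along the generators, so for cross-sections it is the scalar equation
$$u_t=Q[u],\qquad u(\cdot,0)=u_0. \tag{1}$$

### Previous results

**Theorem A** (Roesch–Scheuer [RS, Theorem 1.1]). *Let $\Sigma_0\subset M$ be a spacelike two-sphere that is weakly outer trapped with respect to a future-directed null normal $l$. Let $k$ be the past-directed null partner of $l$, extended geodesically along the null hypersurface it generates. Let $\underline L=ak$ with $a>0$. Use the flow of $\underline L$ to define the coordinate $s\in I$, with $\Sigma_0=\{s=0\}$, and put $\Omega=\{s>0\}$. Assume the gauge condition*
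$$G(\underline L,\underline L)-d(2\kappa-\operatorname{tr}\underline\chi)(\underline L)\ \ge\ |(\operatorname{tr}\underline\chi-4\kappa)\hat{\underline\chi}|+2|\hat{\underline\alpha}|+\tfrac52|\hat{\underline\chi}|^2. \tag{2}$$
*Then the flow from any outer untrapped cross-section of $\Omega$ exists for all times and converges smoothly to a MOTS.*

Here $G$ is the Einstein tensor, $\kappa=da(k)$, $\underline\chi(V,W)=\langle D_V\underline L,W\rangle$ and $\underline\alpha(V,W)=\langle R_{\underline LV}\underline L,W\rangle$. A hat denotes the trace-free part.

To my knowledge, the proof in [RS] is the only one in the literature. It computes the evolution of the metric, the null normal and the expansion. It then derives the evolution of $|\nabla u|^2$ from the Bochner, Gauss and Raychaudhuri equations. Condition (2) gives the quartic terms the right sign, and a specially chosen test function bounds the gradient. The Hölder gradient estimate for quasilinear equations and Schauder theory complete the argument.

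Lambert and Scheuer [LS, Theorem 1.2] recently treated the flow with a forcing term, for cross-sections of any dimension $n\ge2$. They also work with the evolution of $|\nabla u|^2$, and they assume pinching conditions on the shear and the Ricci curvature of a null cone. Wolff [W] identified the flow on the Minkowski light cone with two-dimensional Ricci flow. An [A] and An–He [AH] solved the stationary equation by elliptic methods in the setting of gravitational collapse.

### What is new

**Theorem 1.** *Let $\varphi,u_0:\Sigma\to I$ satisfy*
$$\varphi\le u_0,\qquad Q[\varphi]\ge0,\qquad Q[u_0]\le0.$$
*Then the solution of (1) exists for all $t\ge0$ and is nonincreasing in $t$. It satisfies $u\ge\varphi$, strictly if $u_0>\varphi$. As $t\to\infty$ it converges in $C^\infty(\Sigma)$ to a function $u_\infty$ with $Q[u_\infty]=0$.*

Theorem A follows by taking $\Sigma=\Sigma_0$ and $\varphi=0$. Indeed $L_0=l/a$, so $Q[0]\ge0$, and the flow stays in $\Omega$ because $u>0$. Condition (2) is not used, and neither is the topology of $\Sigma$. In the same way, [RS, Theorem 1.2] holds without its energy condition and without the null cone assumption.

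The main contribution is the proof. It replaces the geometric evolution equations, the test function and the quasilinear regularity theory by two observations:

- $Q[u]$ is at most quadratic in the gradient of $u$ (Lemma 2). The values of the coefficients are irrelevant.
- Bounded supersolutions of the blown-up equation on $\mathbb R^2$ are constant (Lemma 3).

The techniques are classical. Deriving a priori bounds from a blow-up and a Liouville theorem is the method of Gidas and Spruck [GS]. Lemma 3 combines the Hopf–Cole substitution with the usual proof that the plane is parabolic; compare [CY]. Given Lemma 2, one could also obtain a gradient bound from the general theory of equations with quadratic growth [LSU, Chapter V], which rests on De Giorgi-type Hölder estimates. That would move the difficulty into a citation, and we do not use it.

### Tools

We use three textbook facts, all of which are also used in [RS].

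**(E) Short-time existence** [G, Section 2.5]. A smooth, strictly parabolic, quasilinear scalar equation on a closed manifold, with smooth initial data, has a unique smooth solution on a maximal interval $[0,T)$, where $0<T\le\infty$.

**(M) The linear maximum principle** [L, Chapter II]. Suppose $h_t\ge\mathcal Lh$ on $\Sigma\times[0,T)$, where $\mathcal L$ is a linear second-order operator with smooth coefficients and positive definite principal part. If $h\ge0$ at $t=0$, then $h\ge0$ for all $t$. The same holds with $h>0$ in place of $h\ge0$.

**(S) Linear interior Schauder estimates** [LSU, Chapter IV]. Write $P_\rho=B_\rho\times(-\rho^2,0]$, and let $C^{m+\alpha}$ denote the parabolic Hölder spaces, with $m\ge0$ an integer and $0<\alpha<1$. Let $v$ be a smooth solution of $v_t=a^{ij}v_{ij}+f$ on $P_\rho$, with $(a^{ij})\ge\lambda>0$. For $\rho'<\rho$, the $C^{m+2+\alpha}(P_{\rho'})$ norm of $v$ is bounded in terms of $m,\alpha,\lambda,\rho,\rho'$, $\sup|v|$ and the $C^{m+\alpha}(P_\rho)$ norms of $a^{ij}$ and $f$.

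Subscripts $i,j,k$ on functions denote coordinate derivatives. We write $\partial v$ and $\partial^2v$ for the spatial coordinate gradient and Hessian.

## 2. Three lemmas

**Lemma 2** (form of the equation). *In local coordinates on $\Sigma$,*
$$Q[u]=a^{ij}u_{ij}+b^{ij}u_iu_j+b^iu_i+b, \tag{3}$$
*where the coefficients are smooth functions of $(s,x)$, evaluated at $(u(x),x)$, and $(a^{ij})$ is symmetric and positive definite.*

*Proof.* The graph has tangent vectors $X_i=\partial_i+u_i\underline L$. Since $\underline L\perp T\mathcal N$, its metric is $\langle X_i,X_j\rangle=\langle\partial_i,\partial_j\rangle$, which does not involve $\partial u$. Let $(a^{ij})$ be the inverse matrix.

Let $L$ be the null normal of the slices $\{s=\text{const}\}$ with $\langle L,\underline L\rangle=2$, and put $u^k=a^{kj}u_j$. Then
$$L_u=L-2u^k\partial_k-u^ku_k\,\underline L,$$
because the right side is null, is orthogonal to each $X_i$, and has product $2$ with $\underline L$. We have $Q[u]=\frac12a^{ij}\langle D_{X_i}X_j,L_u\rangle$, where
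$$D_{X_i}X_j=u_{ij}\underline L+D_{\partial_i}\partial_j+u_iD_{\partial_j}\underline L+u_jD_{\partial_i}\underline L+u_iu_jD_{\underline L}\underline L .$$
Differentiating $\langle\underline L,\underline L\rangle=0$ and $\langle\underline L,\partial_k\rangle=0$ gives
$$\langle D_{\partial_k}\underline L,\underline L\rangle=\langle D_{\underline L}\underline L,\underline L\rangle=0,\qquad \langle D_{\underline L}\underline L,\partial_k\rangle=-\langle\underline L,D_{\partial_k}\underline L\rangle=0 .$$
So the products of $L_u$ with $D_{\partial_i}\partial_j$, $D_{\partial_j}\underline L$ and $D_{\underline L}\underline L$ are polynomials in $\partial u$ of degree at most $2$, $1$ and $0$ respectively. Together with $\langle\underline L,L_u\rangle=2$, this gives (3). ∎

No further geometry is needed. The next lemma is the only place where $\dim\Sigma=2$ matters.

**Lemma 3** (Liouville). *Let $a^{ij},b^{ij}$ be smooth functions on a compact interval $J$, with $(a^{ij})$ symmetric and positive definite. If $w:\mathbb R^2\to J$ is $C^2$ and*
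$$a^{ij}(w)w_{ij}+b^{ij}(w)w_iw_j\le0,$$
*then $w$ is constant.*

*Proof.* All coefficients are evaluated at $w$. Write $|\xi|_a^2=a^{ij}\xi_i\xi_j$. Since $J$ is compact, this is uniformly comparable to $|\xi|^2$, and there is a constant $\mu>0$ with
$$\partial_i(a^{ij}w_j)\le\big((a^{ij})'-b^{ij}\big)w_iw_j\le\mu|\partial w|_a^2 .$$
Hence the bounded positive function $f=e^{-\mu w}$ satisfies
$$\partial_i(a^{ij}f_j)=\mu f\big(\mu|\partial w|_a^2-\partial_i(a^{ij}w_j)\big)\ge0 .$$
Multiply by $\eta^2f$, where $\eta$ is Lipschitz with compact support, and integrate by parts. This gives $\int\eta^2|\partial f|_a^2\le-2\int\eta f\,a^{ij}\eta_if_j$. By Cauchy–Schwarz,
$$\int\eta^2|\partial f|_a^2\le4\int f^2|\partial\eta|_a^2\le C\int|\partial\eta|^2 .$$
For $R>1$, take $\eta=1$ on $B_R$, $\eta(y)=2-\log|y|/\log R$ on $B_{R^2}\setminus B_R$, and $\eta=0$ elsewhere. Then $\int|\partial\eta|^2=2\pi/\log R$. Letting $R\to\infty$ gives $\partial f=0$. ∎

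The last lemma is the routine Schauder bootstrap from a $C^2$ bound.

**Lemma 4.** *Let $v$ be a smooth solution on $P_{2\rho}$ of $v_t=Q[v]$, where $Q$ is any operator of the form (3). Suppose that $v$ takes values in a compact interval $J$ and that $|\partial v|+|\partial^2v|\le K$. Then every derivative of $v$ is bounded on $P_\rho$. The bound depends only on the order of the derivative, on $\rho,J,K$, and on bounds over $J\times B_{2\rho}$ for $(a^{ij})^{-1}$, the coefficients and their derivatives.*

*Proof.* The equation gives $|v_t|\le C$. For $x\in B_{3\rho/2}$ and $0<h\le\rho/2$, comparing $v_i$ with the difference quotient of step $h$ gives
$$|v_i(x,t)-v_i(x,t')|\le Kh+2C|t-t'|/h .$$
Take $h=\frac14|t-t'|^{1/2}$. It follows that $v$ and $\partial v$ are Lipschitz on $P_{3\rho/2}$ for the parabolic distance. So $a^{ij}$ and $f=b^{ij}v_iv_j+b^iv_i+b$, viewed as functions of $(x,t)$, are bounded in $C^\alpha$. By (S), $v$ is bounded in $C^{2+\alpha}$ on a smaller cylinder. Then $a^{ij}$ and $f$ are bounded in $C^{1+\alpha}$ there, and we iterate. ∎

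## 3. Proof of Theorem 1

By Lemma 2 and (E), equation (1) has a smooth solution $u$ on a maximal interval $[0,T)$.

### Step 1. The flow is monotone and stays above $\varphi$

By (3), the linearization $Q'[\psi]$ of $Q$ at any $\psi:\Sigma\to I$ is an operator of the kind allowed in (M). The function $h=-u_t$ satisfies $h_t=Q'[u]h$, and initially $h=-Q[u_0]\ge0$. Also
$$(u-\varphi)_t\ge Q[u]-Q[\varphi]=\mathcal L(u-\varphi),\qquad \mathcal L=\int_0^1Q'[\varphi+\theta(u-\varphi)]\,d\theta .$$
So (M) gives
$$u_t\le0,\qquad\varphi\le u\le u_0, \tag{4}$$
and $u>\varphi$ if $u_0>\varphi$. In particular, $u$ takes values in the compact interval $J=[\min\varphi,\max u_0]\subset I$.

### Step 2. The first two derivatives are bounded

Fix a Riemannian metric $\sigma$ on $\Sigma$, with connection $\nabla$. We claim that
$$q=|\nabla u|_\sigma^2+|\nabla^2u|_\sigma$$
is bounded on $\Sigma\times[0,T)$.

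Suppose not. Then there are points $(x_n,t_n)$ with $t_n\to T$, and numbers $r_n>0$ with $r_n\to0$, such that
$$r_n^{-2}=q(x_n,t_n)=\max_{\Sigma\times[0,t_n]}q .$$
After passing to a subsequence, $x_n\to x_*$. Fix a chart around $x_*$ with $\sigma_{ij}(x_*)=\delta_{ij}$, and define
$$v_n(y,\tau)=u(x_n+r_ny,\ t_n+r_n^2\tau).$$
For each $\rho$, this function is defined on $P_{2\rho}$ when $n$ is large, and it takes values in $J$. We have
$$r_n\nabla_iu=\partial_iv_n,\qquad r_n^2\nabla^2_{ij}u=\partial_i\partial_jv_n-r_n\Gamma_{ij}^k\partial_kv_n,$$
where $\Gamma^k_{ij}$ are the Christoffel symbols of $\sigma$. So the choice of $r_n$ gives, for large $n$,
$$|\partial v_n|+|\partial^2v_n|\le C\ \text{ on }P_{2\rho},\qquad\big(|\partial v_n|^2+|\partial^2v_n|\big)(0,0)\to1. \tag{5}$$
By (3) and (4), $v=v_n$ satisfies
$$0\ \ge\ v_\tau=a^{ij}v_{ij}+b^{ij}v_iv_j+r_nb^iv_i+r_n^2b, \tag{6}$$
with the coefficients evaluated at $(v,\,x_n+r_ny)$.

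The right side of (6) again has the form (3), with ellipticity and coefficient bounds independent of $n$. By (5) and Lemma 4, every derivative of $v_n$ is bounded on $P_\rho$, uniformly for large $n$. By Arzelà–Ascoli and a diagonal argument, a subsequence of $v_n(\cdot,0)$ converges in $C^2_{\rm loc}(\mathbb R^2)$ to a function $w:\mathbb R^2\to J$. Passing to the limit in (6) and (5) gives
$$a^{ij}(w,x_*)w_{ij}+b^{ij}(w,x_*)w_iw_j\le0,\qquad\big(|\partial w|^2+|\partial^2w|\big)(0)=1 .$$
By Lemma 3, the inequality forces $w$ to be constant. This contradicts the equality, and the claim is proved.

### Step 3. Long-time existence and convergence

Choose $\rho$ with $4\rho^2<T$. Cover $\Sigma$ by finitely many coordinate discs $B_\rho$ whose closed doubles lie in their charts. By Step 2 and Lemma 4, applied to time translates of $u$, every derivative of $u$ is bounded on $\Sigma\times[4\rho^2,T)$.

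By (4), $u(\cdot,t)$ converges pointwise as $t\to T$ to a function $u_T:\Sigma\to J$. By the derivative bounds and Arzelà–Ascoli, the convergence holds in $C^\infty(\Sigma)$. If $T$ were finite, (E) with initial value $u_T$ would continue the solution beyond $T$. Hence $T=\infty$.

Finally, $u_t=Q[u]\to Q[u_\infty]$ as $t\to\infty$. Since $u$ is bounded, this limit vanishes at every point. Thus $\Sigma_{u_\infty}$ is a MOTS. This proves Theorem 1, and with it Theorem A. ∎

## 4. Remarks

These remarks are not needed for the proof.

**1. The limit is outermost.** The flow does not depend on $\varphi$. So $u_\infty\ge\varphi$ for every weakly outer trapped cross-section $\Sigma_\varphi$ with $\varphi\le u_0$.

**2. Forcing terms.** The proof uses only the form (3). It therefore applies unchanged to $Q[u]+\beta(u,x)$, for any $\beta\in C^\infty(\mathcal N)$. The prescribed spacetime mean curvature flow of [LS] is of this type. So for two-dimensional cross-sections, [LS, Theorem 1.2] holds with its barrier assumptions alone, without the pinching and height conditions.

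**3. Condition (2) is a real restriction.** Consider the metric $-s\,dz^2+2\,dz\,ds+e^{2s}g_{\mathbb S^2}$ on $\mathbb R^2\times\mathbb S^2$, with $\mathcal N=\{z=0\}$ and geodesic generator $k=\partial_s$. For this generator, $L=2\partial_z+s\partial_s$ and $Q[c]=-c$ for constants $c$. So Theorem 1 applies with $\varphi=0$ and $u_0=4$.

Here $G(k,k)=-2$. For $\underline L=ak$ we have $\operatorname{tr}\underline\chi=2a$ and $\kappa=a'$, where the prime denotes $\partial_s$. The left side of (2) is therefore $-2a(a''-a'+a)$. If (2) held, $f=e^{-s/2}a$ would be a positive solution of $f''+\frac34f\le0$. By Sturm comparison, no such solution exists on an interval longer than $2\pi/\sqrt3<4$. So no choice of $a$ satisfies (2) between these two cross-sections.
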